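\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Extremal KMS states]{An elementary approach to KMS states on crossed products by abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The KMS states for a flow on a crossed product $A\rtimes G$ are often found in two steps. One first determines the traces on $A$ that can occur as restrictions, and then asks how each of them can be extended. When $G$ is abelian the second question tends to be answered by the characters of a subgroup of $G$. For trace states and commutative $A$ this was shown by S.~Neshveyev in Corollary 2.4 of \cite{N}, and J.~Christensen obtained a similar picture for KMS states on groupoid algebras graded by an abelian group, \cite{Ch}. For noncommutative $A$, D.~Ursu described the tracial extensions of an invariant trace $\tau$ by families of elements of $\pi_\tau(A)''$, \cite{U}. Building on this idea, J.~Christensen and K.~Thomsen proved in Theorem 6.4 of \cite{CT} that the extremal KMS states for the flow given by a central cocycle are parametrized by pairs $(\tau,\xi)$. Here $\tau$ is an extremal conformal trace on $A$ and $\xi$ is a character of the annihilator of the Connes spectrum of the action on $\pi_\tau(A)''$. Their proof, the only one we know, takes place in the factor generated by an extremal KMS state. It relies on Takesaki's theorem on conditional expectations, \cite{Ta1}, and on the theorem which relates the Borchers spectrum to inner automorphisms, Theorem 8.9.4 in \cite{Pe}.

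The purpose of this paper is to give a short proof which needs neither of these theorems, nor any structure theory for KMS states. The argument stays in the finite von Neumann algebra $\pi_\tau(A)''$. There the KMS condition says precisely that the Fourier coefficients of a state are invariant intertwiners. See Section \ref{sec3}. When $\tau$ is extremal the spaces of such intertwiners have dimension at most one, and those that are not zero are indexed by a subgroup $H$ of $G$. One averaging over the unitary group identifies $H$ with the annihilator of the Connes spectrum, directly from the definition. See Section \ref{sec4}. The KMS extensions of $\tau$ are then the positive definite functions on $H$, and the theorem follows, without the separability and countability assumptions of \cite{CT}. See Section \ref{sec5}. We finish by showing that our first lemma also gives a quick proof of the general description of KMS states by completely positive maps, Theorem 3.8 in \cite{CT}.

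\section{The setting}\label{sec2}

Let $\gamma$ be an action of a discrete abelian group $G$, written additively, on a unital $C^*$-algebra $A$. Set $B=A\rtimes_\gamma G$, with canonical unitaries $u_g$; the full and reduced crossed products agree. We fix $\beta\in\mathbb R$ and self-adjoint central elements $D_g\in A$ with $D_{g+h}=\gamma_{-h}(D_g)+D_h$. They define the flow
$$
\alpha_t(au_g)=au_ge^{-itD_g}.
$$
A state $\omega$ on $B$ is a \emph{$\beta$-KMS state} when $\omega(yx)=\omega(x\alpha_{i\beta}(y))$ for all $x\in B$ and all analytic $y$. It suffices to check this for $y$ in a dense invariant $*$-subalgebra of analytic elements, cf.\ Section 5.3.1 in \cite{BR}. As in \cite{CT}, the $0$-KMS states are all the trace states. We write $S_\beta(B)$ for the set of $\beta$-KMS states.

The analytic elements $y$ that satisfy the KMS identity for all $x$ form an algebra, so we need only test $y\in A$ and $y=u_k$. In the second case we replace $x$ by $xu_k^*$, and the conditions become
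$$
\omega(bx)=\omega(xb),\qquad \omega(u_kxu_k^*)=\omega(xe^{\beta D_k})\qquad (b\in A,\ k\in G,\ x\in B).
$$
Now take $x=au_g$. It follows that $\omega\in S_\beta(B)$ if and only if, for every $g\in G$, the functional $\psi(a)=\omega(au_g)$ on $A$ satisfies
\begin{equation}\tag{$C_g$}
\psi(ba)=\psi(a\gamma_g(b)),\qquad \psi(\gamma_k(a))=\psi(e^{\beta D_k}a)\qquad(a,b\in A,\ k\in G).
\end{equation}
Let $T_\beta(A)$ be the set of states on $A$ that satisfy $(C_0)$. These are the \emph{conformal} traces, and restriction maps $S_\beta(B)$ into $T_\beta(A)$. The extreme points of a convex set $K$ are denoted by $\partial_eK$.

Given a trace state $\tau$ on a $C^*$-algebra $A$ we set $M=\pi_\tau(A)''$. We write $a$ for $\pi_\tau(a)$, and $\tau$ also for the faithful normal trace on $M$ that it defines. The GNS space is the completion $L^2(M)$ of $M$ for the inner product $\langle m,n\rangle=\tau(m^*n)$. An element $m\in M$ is determined by the numbers $\tau(am)$, $a\in A$. We use the following standard facts.
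\begin{itemize}
\item[(I)] $M$ is the commutant of the right multiplications by $A$ on $L^2(M)$, and its unit ball is closed in $L^2(M)$. The positive functionals on $A$ dominated by $\tau$ are the functionals $a\mapsto\tau(az)$ with $z\in M$, $0\le z\le1$. See Section V.2 in \cite{Ta2}.
\item[(II)] Let $Q$ be the projection onto the fixed vectors of a unitary group representation. Then $Q\eta$ is the only fixed vector in the closed convex hull of the orbit of $\eta$. Indeed, the vector of least norm in the hull is fixed, and $Q$ is constant on the hull.
\item[(III)] Let $H$ be a subgroup of a discrete abelian group. Characters of $H$ extend to the whole group, and $H^{\perp\perp}=H$. By Bochner's theorem the Fourier transform is an affine bijection from the Radon probability measures on $\widehat H$ onto the positive definite functions $\varphi$ on $H$ with $\varphi(0)=1$. See \cite{Ru}.
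\item[(IV)] For a subgroup $H\subseteq G$ the closed span of $\{au_h: a\in A,\ h\in H\}$ is a copy of $A\rtimes_\gamma H$. Averaging the dual action over $H^\perp$ gives a conditional expectation $P_H$ onto it, with $P_H(au_g)=0$ for $g\notin H$.
\end{itemize}

Let $\tau\in T_\beta(A)$. The state $\tau\circ\gamma_k$ is given by the cyclic vector $e^{\beta D_k/2}\in L^2(M)$, so $\pi_\tau\circ\gamma_k$ and $\pi_\tau$ are unitarily equivalent by uniqueness of the GNS representation. Thus $\gamma$ extends to an action on $M$, again denoted by $\gamma$, and by normality
\begin{equation}\label{conf}
\tau(\gamma_k(m))=\tau(e^{\beta D_k}m)\qquad(m\in M,\ k\in G).
\end{equation}
For a non-zero $\gamma$-invariant projection $p\in M$ and $f\in\ell^1(G)$ we say that $f$ \emph{annihilates} $pMp$ when $\sum_gf(g)\gamma_g(m)=0$ for all $m\in pMp$. The Arveson spectrum $\Sp(p)$ of the action on $pMp$ consists of the $\chi\in\widehat G$ such that $\sum_gf(g)\chi(g)=0$ for every such $f$. The \emph{Connes spectrum} is
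$$
\Gamma(\tau)=\bigcap_p\Sp(p),
$$
where $p$ runs through the non-zero invariant projections, cf.\ Sections 8.1 and 8.8 in \cite{Pe}.

\section{KMS states and invariant intertwiners}\label{sec3}

The first lemma is the familiar construction of a trace-preserving expectation by compression. It holds for any $C^*$-algebra $B$ and any $C^*$-subalgebra $A$ which contains an approximate unit for $B$, and Section \ref{sec6} uses it in that generality.

\begin{lemma}\label{compress}
Let $\omega$ be a state on $B$ with $\omega(ax)=\omega(xa)$ for all $a\in A$, $x\in B$, and set $\tau=\omega|_A$. There is a unique map $F_\omega:B\to M$ such that
$$
\omega(ax)=\tau(aF_\omega(x))\qquad(a\in A,\ x\in B).
$$
It is a completely positive contraction, $F_\omega|_A=\pi_\tau$ and $\tau\circ F_\omega=\omega$.
\end{lemma}

\begin{proof}
Let $(\pi_\omega,\Omega_\omega)$ be the GNS representation of $\omega$. Let $V$ be the isometry on $L^2(M)$ with $Va=\pi_\omega(a)\Omega_\omega$, and set $F_\omega(x)=V^*\pi_\omega(x)V$. This is a completely positive contraction, and
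$$
\langle a,F_\omega(x)b\rangle=\omega(a^*xb)\qquad(a,b\in A).
$$
In particular $F_\omega|_A=\pi_\tau$. Since $\omega(a^*xbc)=\omega((ac^*)^*xb)$ for $c\in A$, the operator $F_\omega(x)$ commutes with right multiplication by $c$. Hence it lies in $M$ by (I). The stated identities follow by taking $b$, and then also $a$, to be the unit or an approximate unit. Uniqueness is clear.
\end{proof}

For $\tau\in T_\beta(A)$ and $g\in G$ we consider the space of invariant intertwiners
$$
E_g=\{m\in M:\ mb=\gamma_g(b)m\ \text{ and }\ \gamma_k(m)=m\ \text{ for all } b\in M,\ k\in G\}.
$$
Note that $E_0$ is the fixed point algebra in the center of $M$, and that
\begin{equation}\label{graded}
E_gE_h\subseteq E_{g+h},\qquad E_g^*=E_{-g}.
\end{equation}

\begin{lemma}\label{coeff}
Let $\tau\in T_\beta(A)$ and $m\in M$. The functional $\psi(a)=\tau(am)$ satisfies $(C_g)$ if and only if $m\in E_g$. In particular, $F_\omega(u_g)\in E_g$ when $\omega\in S_\beta(B)$ and $\omega|_A=\tau$.
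\end{lemma}

\begin{proof}
By the trace property and \eqref{conf} the two identities in $(C_g)$ read
$$
\tau(amb)=\tau(a\gamma_g(b)m),\qquad \tau(\gamma_k(a)m)=\tau(\gamma_k(a)\gamma_k(m)).
$$
They hold for all $a\in A$ exactly when $mb=\gamma_g(b)m$ and $m=\gamma_k(m)$. The first of these relations extends from $b\in A$ to $b\in M$ by weak continuity.
\end{proof}

\begin{lemma}\label{ergodic}
\begin{itemize}
\item[a)] A trace $\tau\in T_\beta(A)$ is extremal if and only if $E_0=\mathbb C1$.
\item[b)] If $\omega\in\partial_eS_\beta(B)$, then $\omega|_A\in\partial_eT_\beta(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
a): Extremality means that every positive functional $\psi\le\tau$ which satisfies $(C_0)$ is a multiple of $\tau$. By (I) and Lemma \ref{coeff} these functionals correspond to the positive contractions in $E_0$.

b): Set $\tau=\omega|_A$ and let $z\in E_0$, $0\le z\le1$. Then $\omega_z(x)=\tau(zF_\omega(x))$ defines a positive functional dominated by $\omega$. We have $\omega_z(au_g)=\tau(azF_\omega(u_g))$ and $zF_\omega(u_g)\in E_g$, so $\omega_z$ satisfies the KMS condition by Lemma \ref{coeff}. Hence $\omega_z=\lambda\omega$ for a scalar $\lambda$. Restriction to $A$ gives $z=\lambda1$, and a) applies.
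\end{proof}

\section{The Connes spectrum}\label{sec4}

In this section we fix $\tau\in\partial_eT_\beta(A)$, so that $E_0=\mathbb C1$, and set
$$
H=\{g\in G:\ E_g\ne\{0\}\}.
$$

\begin{lemma}\label{rep}
$H$ is a subgroup of $G$, and there is a unitary representation $w$ of $H$ in $M$ such that $E_h=\mathbb Cw_h$ for all $h\in H$.
\end{lemma}

\begin{proof}
For $m,n\in E_g$ the elements $m^*n$ and $mm^*$ are scalars by \eqref{graded}. Thus $E_g$ is spanned by a unitary when it is not zero, and \eqref{graded} shows that $H$ is a subgroup. The unitaries in $\bigcup_hE_h$ form a group $U$ which contains $\mathbb T1$. It is abelian, because $mn=\gamma_g(n)m=nm$ for $m\in E_g$ and $n\in E_h$. By (III) there is a homomorphism $r:U\to\mathbb T$ with $r(\lambda1)=\lambda$. Let $w_h$ be the unique unitary in $E_h$ with $r(w_h)=1$. Uniqueness gives $w_gw_h=w_{g+h}$.
\end{proof}

\begin{lemma}\label{average}
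Let $q\in M$ be a non-zero invariant projection and assume that $f\in\ell^1(G)$ annihilates $qMq$. Then
$$
\sum_{h\in H}f(h)\,|\tau(w_hq)|^2=0.
$$
\end{lemma}

\begin{proof}
For $g\in G$ let the unitary group of $M$ act on $L^2(M)$ by $\sigma_g(v)\eta=\gamma_g(v)\eta v^*$, and let $Q_g$ be the projection onto the fixed vectors. For every unitary $v\in M$,
$$
\sum_gf(g)\langle q,\sigma_g(v)q\rangle=\tau\Big(\sum_gf(g)\gamma_g(qvq)\,v^*\Big)=0.
$$
Write $f=f_1f_2$ with $f_1,f_2\in\ell^2(G)$. Then the bounded functional $(\eta_g)_g\mapsto\sum_gf_1(g)\langle q,\eta_g\rangle$ on $\bigoplus_gL^2(M)$ vanishes on the orbit of $(f_2(g)q)_g$ under $\bigoplus_g\sigma_g$. It follows from (II) that
\begin{equation}\label{sum}
\sum_gf(g)\langle q,Q_gq\rangle=0.
\end{equation}

We claim that $m=Q_gq$ belongs to $E_g$. By (II) it is the only $\sigma_g$-fixed vector in the closed convex hull $C\subseteq L^2(M)$ of the contractions $\gamma_g(v)qv^*$. By (I) we have $C\subseteq M$. Being fixed by $\sigma_g$ therefore means that $mb=\gamma_g(b)m$ for all $b\in M$. Each $\gamma_k$ fixes $q$, commutes with $\gamma_g$ and is $L^2$-continuous by \eqref{conf}. So $\gamma_k(m)$ is also a $\sigma_g$-fixed vector in $C$, and $\gamma_k(m)=m$. This proves the claim.

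Thus $Q_gq=0$ for $g\notin H$. For $h\in H$ the vector $Q_hq$ is a multiple of the $\sigma_h$-fixed unit vector $w_h$, so $Q_hq=\langle w_h,q\rangle w_h$. Insert this in \eqref{sum}.
\end{proof}

\begin{lemma}\label{connes}
$\Gamma(\tau)=H^\perp$, and hence $\Gamma(\tau)^\perp=H$.
\end{lemma}

\begin{proof}
Let $p$ be a non-zero invariant projection, $K\subseteq H$ a finite set and $\epsilon>0$. The unitaries $w_h$ are invariant and commute with all invariant elements. We can therefore multiply $p$ by suitable spectral projections of the $w_h$, $h\in K$, to get a non-zero invariant projection $q\le p$ and numbers $\lambda_h\in\mathbb T$ with
\begin{equation}\label{small}
\|w_hq-\lambda_hq\|\le\epsilon\qquad(h\in K).
\end{equation}

To show that $H^\perp\subseteq\Sp(p)$, assume that $f$ annihilates $pMp$. It then annihilates $qMq$ as well. The numbers $|\tau(w_hq)|/\tau(q)$ are at most $1$, and by \eqref{small} they are at least $1-\epsilon$ for $h\in K$. We divide the identity of Lemma \ref{average} by $\tau(q)^2$, let $K$ increase to $H$ and let $\epsilon\to0$. Since $f$ is summable this gives $\sum_{h\in H}f(h)=0$. The translates of $f$ also annihilate $pMp$, so $f$ sums to zero over every coset of $H$. Hence $\sum_gf(g)\chi(g)=0$ for all $\chi\in H^\perp$.

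Conversely, assume that $\chi(h)\ne1$ for some $h\in H$. Choose $q$ as in \eqref{small} with $p=1$, $K=\{h\}$ and $2\epsilon<|\chi(h)-1|$. On the closure of $qMq$ in $L^2(M)$ the map $\gamma_h=\Ad w_h$ defines a unitary $T$ with $\|T-1\|\le2\epsilon$. Take a smooth function $\phi(z)=\sum_{n\in\mathbb Z}c_nz^n$ on $\mathbb T$ which is $0$ where $|z-1|\le2\epsilon$ and is $1$ at $\chi(h)$. Then $\phi(T)=0$. So $f(g)=\sum_{n:\,nh=g}c_n$ annihilates $qMq$, while $\sum_gf(g)\chi(g)=1$. Thus $\chi\notin\Sp(q)$.
\end{proof}

\section{The extremal KMS states}\label{sec5}

By Lemmas \ref{rep} and \ref{connes} there is for each $\tau\in\partial_eT_\beta(A)$ a unitary representation $w^\tau$ of $\Gamma(\tau)^\perp$ in $\pi_\tau(A)''$ such that
$$
\gamma_g(w^\tau_h)=w^\tau_h\quad\text{and}\quad\gamma_h=\Ad w^\tau_h\qquad(g\in G,\ h\in\Gamma(\tau)^\perp).
$$
We fix any representation with these properties. It necessarily satisfies $E_h=\mathbb Cw_h^\tau$.

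\begin{lemma}\label{fibre}
Let $\tau\in\partial_eT_\beta(A)$. The formula
\begin{equation}\label{formula}
\omega_{\tau,\varphi}(au_g)=\begin{cases}\varphi(g)\,\tau(aw^\tau_g),& g\in\Gamma(\tau)^\perp,\\ 0,& g\notin\Gamma(\tau)^\perp,\end{cases}
\end{equation}
defines an affine homeomorphism $\varphi\mapsto\omega_{\tau,\varphi}$ from the positive definite functions on $\Gamma(\tau)^\perp$ with $\varphi(0)=1$ onto $\{\omega\in S_\beta(B):\ \omega|_A=\tau\}$.
\end{lemma}

\begin{proof}
Write $H=\Gamma(\tau)^\perp$ and $w=w^\tau$. For $\xi\in\widehat H$ the covariant pair $(\pi_\tau,\xi w)$ gives a unital $*$-homomorphism $\rho_\xi:A\rtimes_\gamma H\to M$, and the state $\tau\circ\rho_\xi\circ P_H$ satisfies \eqref{formula} with $\varphi=\xi$. Integrating over $\xi$ and using Bochner's theorem we get a state $\omega_{\tau,\varphi}$ for every $\varphi$. It restricts to $\tau$, and it is a $\beta$-KMS state by Lemma \ref{coeff}.

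Conversely, let $\omega\in S_\beta(B)$ restrict to $\tau$. By Lemma \ref{coeff} we have $F_\omega(u_g)=0$ for $g\notin H$ and $F_\omega(u_h)=\varphi(h)w_h$ for $h\in H$, for some function $\varphi$ with $\varphi(0)=1$. So $\omega$ is given by \eqref{formula}. For every finite set $K\subseteq H$ the matrix
$$
\big[\varphi(h-g)1\big]_{g,h\in K}=\big[w_gF_\omega(u_g^*u_h)w_h^*\big]_{g,h\in K}
$$
is positive because $F_\omega$ is completely positive. Thus $\varphi$ is positive definite.

The map is injective since none of the functionals $a\mapsto\tau(aw_h)$ is zero. It is affine, and it is continuous from the compact topology of pointwise convergence to the weak* topology. It is therefore a homeomorphism.
\end{proof}

This is Corollary 6.5 of \cite{CT}. We now obtain Theorem 6.4 of that paper.

\begin{thm}\label{main}
The map $(\tau,\xi)\mapsto\omega_{\tau,\xi}$ given by \eqref{formula} is a bijection from
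$$
\Big\{(\tau,\xi):\ \tau\in\partial_eT_\beta(A),\ \xi\in\widehat{\Gamma(\tau)^\perp}\Big\}
$$
onto $\partial_eS_\beta(A\rtimes_\gamma G)$.
\end{thm}

\begin{proof}
For $\tau\in\partial_eT_\beta(A)$ the KMS states that restrict to $\tau$ form a face of $S_\beta(B)$. These faces are mutually disjoint, and by Lemma \ref{ergodic} every extremal KMS state lies in one of them. So $\partial_eS_\beta(B)$ is the disjoint union of their sets of extreme points. By Lemma \ref{fibre} and Bochner's theorem the extreme points of the face over $\tau$ correspond bijectively to the point masses on the dual of $\Gamma(\tau)^\perp$, that is, to the characters $\xi$.
\end{proof}

\begin{remark}
The use of the coefficients $F_\omega(u_g)$ goes back to \cite{U}, and the observation that they are multiples of unitaries is taken from the proof of Lemma 6.1 in \cite{CT}. Lemma \ref{ergodic} corresponds to Lemmas 5.5 and 5.6 there. The statement of Lemma \ref{connes} is classical. For factors it is due to Connes, \cite{Co}, and in the present case it follows from Theorem 8.9.4 in \cite{Pe}. The device of taking the vector of least norm in a convex hull is also classical.

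What differs from \cite{CT} is the direction of the argument. There the representation $w^\tau$ is extracted from an extremal KMS state, which must first be shown to exist. For this $\pi_\tau(A)''$ is embedded in the factor generated by the state, and the unitaries $u_h$ are shown to land in it by means of Theorem 8.9.4 in \cite{Pe}. Here $w^\tau$ comes from the commutativity of the invariant intertwiners, and the states are built from it. The spectral theory is reduced to Lemmas \ref{average} and \ref{connes}, which serve only to identify the group $H$.
\end{remark}

\section{Regular subalgebras}\label{sec6}

Nothing in this section is needed for Theorem \ref{main}. Let now $\alpha$ be a flow on an arbitrary $C^*$-algebra $B$. Let $A$ be a $C^*$-subalgebra which is fixed pointwise by $\alpha$ and contains an approximate unit for $B$. A \emph{normalizer} is an analytic element $b$ with $\alpha_t(b)Ab^*\subseteq A$ and $b^*A\alpha_t(b)\subseteq A$ for all $t\in\mathbb R$. We assume that $A$ is \emph{regular} in the sense of \cite{CT}, meaning that the normalizers span a dense subspace of $B$. This subspace is an invariant $*$-subalgebra.

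Write $b'=\alpha_{i\beta}(b)$. An entire $B$-valued function which maps $\mathbb R$ into a closed subspace takes all its values there, as one sees by passing to the quotient. In particular $b^*Ab'\subseteq A$ for every normalizer $b$. Let $\tau$ be a trace state on $A$ which is \emph{conformal}, that is, $\tau(bab^*c)=\tau(ab^*cb')$ for all $a,c\in A$ and all normalizers $b$. For $m\in M$ there is then a unique $\gamma_b(m)\in M$ with
\begin{equation}\label{gammab}
\tau(\gamma_b(m)c)=\tau(m\,b^*cb')\qquad(c\in A).
\end{equation}
Indeed, by Kaplansky's density theorem there is a bounded net $(a_i)$ in $A$ which converges weakly to $m$ in $M$, and any weak cluster point of $(ba_ib^*)$ will do. Thus $\gamma_b$ is the continuous extension of $a\mapsto bab^*$ used in \cite{CT}. The following is Theorem 3.8 of that paper.

\begin{thm}
Let $\mathcal F$ be any set of normalizers which spans a dense invariant $*$-subalgebra of $B$. Then $F\mapsto\tau\circ F$ is a bijection from the set of completely positive contractions $F:B\to M$ with $F|_A=\pi_\tau$ and
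\begin{equation}\label{equiv}
F(bxb^*)=\gamma_b(F(x))\qquad(x\in B)
\end{equation}
for all $b\in\mathcal F$, onto the set of $\beta$-KMS states that restrict to $\tau$.
\end{thm}

\begin{proof}
A completely positive contraction $F$ extending $\pi_\tau$ has $A$ in its multiplicative domain, so it is an $A$-bimodule map. Hence $\omega=\tau\circ F$ is a state extending $\tau$ which satisfies the hypothesis of Lemma \ref{compress}, and $F=F_\omega$. Every KMS state extending $\tau$ arises in this way, by the same lemma. It remains to show, for a fixed normalizer $b$, that \eqref{equiv} holds if and only if
\begin{equation}\label{kms}
\omega(by)=\omega(yb')
\end{equation}
for all $y\in B$. For $c\in A$ we have by \eqref{gammab} that
$$
\tau(F(bxb^*)c)=\omega(bxb^*c),\qquad\tau(\gamma_b(F(x))c)=\omega(xb^*cb').
$$
So \eqref{equiv} says exactly that \eqref{kms} holds for $y\in Bb^*A$. Assume that it does. Using the approximate unit we see that $bb^*\in A$ and that \eqref{kms} holds for $y\in Bb^*$. Set $e_n=(bb^*+\frac1n)^{-1}bb^*\in A\cap Bb^*$. Then for all $y\in B$,
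$$
\omega(e_nby)=\omega(bye_n)=\omega(ye_nb').
$$
Now $e_nb\to b$ in norm, and $\alpha$ fixes $e_n$. The closed subspace $\{x\in B: e_nx\to x\}$ therefore contains $\alpha_t(b)$ for all real $t$, and hence also $b'$. Letting $n\to\infty$ gives \eqref{kms}.
\end{proof}

\end{document}
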